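\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rad}{\operatorname{rad}}

\title{The Second Brick-Brauer--Thrall Conjecture for Special Multiserial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field. We show that a special multiserial $k$-algebra with infinitely many bricks has a lattice point outside its $g$-vector fan. It follows that it has infinitely many stable bricks of the same dimension. The first part deals with systems of flags glued along their factors. The second part reduces the projective presentations over the algebra to such systems.
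\end{abstract}

\noindent{\bf Classification.} Primary 16G20, 16G60. Secondary 16G10.

\noindent{\bf Keywords.} Bricks, special multiserial algebras, Brauer configuration algebras, $g$-vector fan, barbells, wind wheels.

\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$. A finite dimensional $A$-module is a {\it brick} provided its endomorphism ring is $k$. The algebra is {\it brick-finite} provided it has only finitely many bricks, up to isomorphism. The {\it second brick-Brauer--Thrall conjecture}, due to Mousavand and to Schroll, Treffinger and Valdivieso, asserts that a brick-infinite algebra has infinitely many bricks of the same dimension. Two related problems are Enomoto's conjecture \cite[5.12]{E} that such an algebra has an infinite set of pairwise Hom-orthogonal bricks, and Demonet's question \cite[3.49]{D} whether it has a lattice point outside its $g$-vector fan. See \cite{As} for the relations between them.

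The conjecture holds for special biserial algebras \cite{M,STV}. Mousavand's proof starts from Ringel's classification \cite{R} of the minimal representation-infinite special biserial algebras. The result was extended to biserial algebras in \cite{MP1}; all these algebras are tame. Further known cases are the algebras with a generalized standard component \cite{MP2}, those whose Krull--Gabriel dimension is defined \cite{Sch}, and certain one-point extensions \cite{W}. There are explicit criteria for brick-finiteness for algebras with radical square zero \cite{Ad} and for symmetric algebras with radical cube zero \cite{AA}. Recently, Mousavand and Paquette \cite{MP3} have shown that a positive answer to Demonet's question implies the conjecture.

We will answer Demonet's question for a class of algebras which are usually wild. Following Green and Schroll \cite{GS}, an algebra is {\it special multiserial} provided it is Morita equivalent to $kQ/I$, with $I$ an admissible ideal, such that:

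(1) For any arrow $\alpha$, there is at most one arrow $\beta$ with $\beta\alpha\notin I$.

(1$'$) For any arrow $\alpha$, there is at most one arrow $\gamma$ with $\alpha\gamma\notin I$.

\noindent
Here $\beta\alpha$ means first $\alpha$, then $\beta$. The number of arrows at a vertex is not restricted, and $I$ need not be generated by paths. The class contains the special biserial algebras, the algebras with radical square zero, the almost gentle algebras and the Brauer configuration algebras.

\begin{theorem}
A brick-infinite special multiserial algebra has a lattice point outside its $g$-vector fan.
\end{theorem}

Together with \cite{MP3}, this gives:

\begin{theorem}
For a special multiserial algebra $A$, the following conditions are equivalent.

{\rm(i)} $A$ is brick-infinite.

{\rm(ii)} There is a lattice point outside the $g$-vector fan of $A$.

{\rm(iii)} For some weight $\theta$, there are infinitely many $\theta$-stable modules of the same dimension.

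{\rm(iv)} There are infinitely many bricks of the same dimension.

{\rm(v)} There are infinitely many pairwise Hom-orthogonal bricks.
\end{theorem}

The main step concerns {\it flag systems}, defined in section 2. A representation of such a system consists of vector spaces with filtrations, together with isomorphisms between some of the factors.

\begin{theorem}
Assume that for a flag system every variety of representations has a dense orbit. Then only finitely many of these dense orbits consist of indecomposable representations.
\end{theorem}

Some steps of the proof have parallels in \cite{R}. There, cyclic words are cut and pasted until only cycles, barbells and wind wheels remain. A bar of a wind wheel gives a nilpotent endomorphism of the band modules \cite[6.3]{R}. In section 6 we extend this observation to all modules over a special multiserial algebra, and this removes the long zero relations. Cycles and barbells correspond to the closed walks of section 3. We exclude them by passing to a tree, as in \cite[section 9]{R}, and by cutting and pasting its branches. Since many arrows may meet at a vertex, a further configuration occurs: a bar may end in a fork instead of a loop. It is treated in section 5.

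Some tools come from elsewhere. Step 4.3 is the generic case of the reduction for bunches of chains \cite{B}, and on dimensions it is Rauzy induction \cite{Ra}. The use of signs on the vertices follows Aoki \cite{Ao}. The separation of a special multiserial algebra into Nakayama algebras was used by Schroll \cite{S}. The grading of a rigid object by means of a torus action is a standard device.

Part I proves Theorem 1.3, and Part II proves Theorems 1.1 and 1.2. We do not settle the conjecture for arbitrary algebras, nor for arbitrary monomial algebras.

\bigskip
\centerline{\large\bf Part I. The flag systems}

\section{Preliminaries: Flag systems}

A {\it flag system} $\Delta$ has finitely many {\it vertices}, and each vertex carries a finite non-empty set of {\it flags}. A flag is a finite totally ordered set, possibly empty, whose elements are called {\it places}. Different flags are disjoint. Some of the places are grouped into disjoint pairs $\{x,\bar x\}$, the {\it links}; the other places are {\it free}. Each vertex is either {\it ordinary} or {\it split}. At a split vertex, one flag is distinguished as the {\it main flag}, and the others are the {\it side flags}.

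A {\it weight} $d$ assigns to each place a non-negative integer, with $d(x)=d(\bar x)$ for linked places. Write $d(F)$ for the sum of the values on a flag $F$. We require:

(a) At an ordinary vertex $v$, all flags have the same sum $a_v$.

(b) At a split vertex $v$, the sum $a_v$ on the main flag equals the total sum on the side flags.

\noindent
The weight is {\it positive} provided all the numbers $d(x)$ and $d(F)$ are positive.

A {\it representation} of weight $d$ has a vector space $V_v$ of dimension $a_v$ at each vertex. For each flag of an ordinary vertex, and for each main flag, there is given a filtration of $V_v$. Its factors are indexed by the places of the flag, from bottom to top, and have dimensions $d(x)$. At a split vertex there is also given a decomposition $V_v=\bigoplus_F V_F$ indexed by the side flags, with a corresponding filtration of each $V_F$. Finally, for each link there is given an isomorphism between the two factors. Morphisms are linear maps which respect all these data.

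If we fix the spaces $V_v$, the representations form an irreducible variety $X(d)$. The isomorphism classes are the orbits of $G(d)=\prod_v\GL(V_v)$. Put $q(d)=\dim G(d)-\dim X(d)$, and let $r_v$ be the number of flags at $v$.

The filtrations of an $a$-dimensional space with factors of dimensions $d(x)$ form a variety of dimension $\frac12(a^2-\sum d(x)^2)$. The decompositions at a split vertex form a variety of dimension $a_v^2-\sum_F d(F)^2$, and a link contributes $d(x)^2$. Therefore
\begin{equation}
2q(d)=\sum_{v\ {\rm ordinary}}(2-r_v)a_v^2
+\sum_{v\ {\rm split}}\Bigl(\sum_{F\ {\rm side}}d(F)^2-a_v^2\Bigr)
+\sum_{x\ {\rm free}}d(x)^2 .
\end{equation}
The scalars act trivially. Thus, {\it if $d\neq0$ and $X(d)$ has a dense orbit, then $q(d)>0$.}

We call $\Delta$ {\it prehomogeneous} provided every $X(d)$ has a dense orbit. A representation in this orbit is called {\it generic}. The weight $d$ is said to be {\it indecomposable} provided its generic representation is indecomposable.

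Given a weight $d$, we may delete the places with $d(x)=0$, the vertices with $a_v=0$ and the empty side flags. This yields the {\it support} of $d$, a system on which $d$ is positive. A support of a prehomogeneous system is again prehomogeneous.

\medskip
We often have to compare two irreducible varieties $X,X'$ of objects, in which the orbits are the isomorphism classes. Let $\Phi$ be a functor defined on the objects of a non-empty open invariant subset $U\subseteq X$. We call $\Phi$ a {\it reduction} provided:

(R1) $\Phi$ is full, and the morphisms which it annihilates lie in the radical.

(R2) Up to isomorphism, the objects $\Phi(M)$ are those of a non-empty open subset of $X'$.

(R3) Locally on $U$, after choosing bases, $\Phi$ is a morphism of varieties.

\noindent
By (R1), $\Phi$ preserves and reflects isomorphy and indecomposability. Condition (R3) will always be clear, since our functors are given by linear algebra with constant ranks.

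{\it Given a reduction, $X$ has a dense orbit if and only if $X'$ has one, and these orbits correspond under $\Phi$.} Namely, the preimage of an open orbit is a non-empty open set and a single orbit. Conversely, let $M$ belong to a dense orbit of $X$. The preimage of the orbit closure of $\Phi(M)$ is closed and dense in $U$, so it is all of $U$. Now use (R2).

\section{Closed walks}

Two places are {\it opposite} provided they belong to different flags at the same vertex and are not both in side flags. A {\it walk} is a non-empty sequence $x_1\cdots x_n$ of places such that, for $i<n$, the place $x_i$ is linked and $x_{i+1}$ is opposite to $\bar x_i$. It is {\it closed} provided $x_1\cdots x_nx_1$ is again a walk. If there are no closed walks, then no place occurs twice in a walk, so there are only finitely many walks.

For a weight $d$, put
$$
 \chi(d)=\sum_v a_v-\sum_{{\rm links}\ \{x,\bar x\}}d(x).
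$$

\begin{lemma}
If $d\neq0$ and $X(d)$ has a dense orbit, then $\chi(d)>0$.
\end{lemma}

\begin{proof}
We may assume that $d$ is positive. For all systems with a fixed value of $\sum a_v$, we use descending induction on the number of vertices, which is at most $\sum a_v$. Consider the graph whose vertices are those of $\Delta$ and whose edges are the links.

Assume first that this graph is a forest. Choose a root in each component, and assign to each link its endpoint $v$ farther from the root. The weight of the link is at most $a_v$. Thus $\chi(d)$ is at least the sum of the numbers $a_v$ at the roots.

Otherwise, some link $\ell$ lies on a cycle. Let $k^*$ act on $X(d)$ by scaling the isomorphism at $\ell$. This action commutes with $G=G(d)$, so it preserves the dense orbit $\mathcal O$. Take $M\in\mathcal O$. Its stabilizer in $G\times k^*$ maps onto $k^*$, hence it contains a one-parameter subgroup $t\mapsto(\lambda(t),t^n)$ with $n\neq0$.

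Now $\lambda$ defines gradings of the spaces $V_v$. The filtrations and decompositions of $M$ are graded, the isomorphism at $\ell$ has degree $\pm n$, and those at the other links have degree $0$. Thus $M$ is a representation of a covering system $\Delta'$, with one vertex for each non-zero homogeneous component of each $V_v$. Its weight $d'$ satisfies $\chi(d')=\chi(d)$. Since $\ell$ lies on a cycle and $n\ne 0$, some $V_v$ has more than one homogeneous component. So $\Delta'$ has more vertices than $\Delta$.

It remains to see that $X(d')$ has a dense orbit. The set $\mathcal O\cap X(d')$ is non-empty and open in $X(d')$, and it is fixed by our one-parameter subgroup. The fixed points of a subtorus on a homogeneous space form finitely many orbits under its centralizer. Here the centralizer is $G(d')\times k^*$, and on the fixed points $t^n\in k^*$ acts in the same way as $\lambda(t)^{-1}\in G(d')$. Thus $\mathcal O\cap X(d')$ is a finite union of $G(d')$-orbits, and one of them is dense.
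\end{proof}

\begin{proposition}
A prehomogeneous system with a positive weight has no closed walk.
\end{proposition}

\begin{proof}
By a {\it sketch} we mean a finite graph of the following kind. Each point lies over a vertex of $\Delta$. Over an ordinary vertex, it carries one place from each flag. Over a split vertex, it carries one place from the main flag and one place from some side flag. Each edge joins an occurrence of a place $x$ to an occurrence of $\bar x$, and each occurrence of a linked place belongs to exactly one edge.

Counting occurrences, a sketch yields a weight $d$, and $\chi(d)$ is the number of points minus the number of edges. Every weight arises in this way. By Lemma 3.1, every connected sketch is a tree.

Take a sketch for a positive weight; it is a forest in which every place occurs. For a linked place $x$, cut an edge at an occurrence of $x$ and keep the tree on the side of $\bar x$. We call it the {\it branch} of $x$.

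Assume that $x_1\cdots x_n$ is a closed walk. Form a cycle with $n$ points, the $i$-th one carrying $\bar x_i$ and $x_{i+1}$, with indices modulo $n$. If such a point lies over an ordinary vertex with further flags, choose a place in each of them. Whenever the chosen place is linked, paste in a copy of its branch. We obtain a connected sketch which contains a cycle, a contradiction.
\end{proof}

\section{The reduction steps}

We call a system {\it reduced} provided it has the following properties:

(a) Each ordinary vertex has at least three flags, and none of them consists of a single free place.

(b) Each split vertex has at least two side flags, and its main flag contains a linked place.

We say that $\Delta'$ is {\it smaller} than $\Delta$ provided it has fewer split vertices, or the same number of split vertices and fewer walks.

\begin{proposition}
Let $\Delta$ be prehomogeneous, with a positive weight, and not reduced. There are finitely many smaller prehomogeneous systems $\Delta'$ with the following property. Apart from finitely many exceptions, each positive indecomposable weight of $\Delta$ is determined by an indecomposable weight of one of the $\Delta'$.
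\end{proposition}

By Proposition 3.2, $\Delta$ has no closed walks. We distinguish four cases.

\subsection{Superfluous flags}
A split vertex with one side flag is the same as an ordinary vertex with two flags. At an ordinary vertex with at least two flags, a flag consisting of one free place can be deleted. In both cases we get a smaller system with the same representations.

\subsection{An ordinary vertex with one flag}
Let $v$ be such a vertex, and split the filtration of $V_v$. Assume first that a place at $v$ is free or is linked to another place at $v$. Then a representation of positive weight has a direct summand of dimension $1$ or $2$ supported at $v$. So there are only finitely many positive indecomposable weights.

Otherwise, delete $v$ and make the partners of its places free. The new system has fewer walks, and its weights correspond bijectively to those of $\Delta$. Forgetting $V_v$ is a reduction: the space can be recovered as the direct sum of its factors, and maps between the factors lift in the same way.

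\subsection{An ordinary vertex with two flags}
Let $F,F'$ be the flags at $v$. Let $x$ be the bottom place of $F$ and $y$ the top place of $F'$. They correspond to a subspace $U$ and a factor space $V/K$ of $V=V_v$. No place of $F$ is linked to a place of $F'$, since this would give a closed walk of length one.

Assume first that both $x$ and $y$ are free. For a generic representation of positive weight, $U\not\subseteq K$. A line in $U$ outside $K$, together with a complement containing $K$, gives a one-dimensional direct summand. Again there are only finitely many positive indecomposable weights.

From now on, at least one of $x,y$ is linked. We consider the weights with $d(x)\le d(y)$. The other weights are dealt with dually, since passing to dual spaces reverses all flags. We restrict to the open set given by $U\cap K=0$, and replace $V$ by $V'=V/U$ with the induced filtrations. The place $x$ disappears, the factor at $y$ becomes $V/(U+K)$, and the other factors at $v$ are unchanged.

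{\it Assume that $y$ is free.} We make $\bar x$ free, and obtain a system with fewer walks. Choose $V=U\oplus V''$ with $K\subseteq V''$. Both filtrations are compatible with this decomposition, and $V''\cong V'$. It follows that every representation and every morphism of the new system lifts. The morphisms sent to zero are given by maps $V/(U+K)\to U$, so they lie in the radical. Thus we have a reduction.

{\it Assume that $y$ is linked.} The link carries the subspace $U\subseteq V/K$ to a subspace of the factor at $\bar y$. We use it to refine the filtration there, inserting a new place $z$ directly below $\bar y$. The place $z$ is linked to $\bar x$ if $x$ was linked, and is free otherwise. The place $\bar y$ remains linked to $y$.

This construction is an equivalence onto the representations of the new system $\Delta'$. Namely, we recover $V/K$ as the subquotient formed by the places $z$ and $\bar y$ together, and then $V$ as the pullback of
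$$
 V/U\longrightarrow V/(U+K)\longleftarrow V/K.
$$
Given a walk of $\Delta'$, replace each $z$ by $\bar y\,x$ and each $\bar x$ by $\bar x\,y$. This yields an injective map to the walks of $\Delta$, and the walk $x$ is not in its image. Thus $\Delta'$ is smaller.

In both cases, the weights of the new system correspond bijectively to the weights of $\Delta$ with $d(x)\le d(y)$. In particular, the new system is prehomogeneous.

\subsection{A split vertex whose main flag has only free places}
Let $V=\bigoplus_F V_F$ be the space at this vertex. Let $U$ be the bottom subspace of the main filtration, and $W=V/U$. Giving $U$ amounts to giving maps $\varphi_F\colon V_F\to W$ which are jointly surjective. Generically, each $\varphi_F$ is injective or surjective.

We replace the split vertex by ordinary vertices for the spaces $V_F$ and for $W$. At $V_F$ we take the flag $F$ and the flag given by $\ker\varphi_F\subseteq V_F$. At $W$ we take the flag induced by the main flag, and the flags given by $\operatorname{im}\varphi_F\subseteq W$. The factors $V_F/\ker\varphi_F$ and $\operatorname{im}\varphi_F$ are linked. The kernel and the cokernel of $\varphi_F$ give two free places, and for each $F$ we omit one of them. In this way we get finitely many systems $\Delta'$, all with fewer split vertices.

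Consider a weight of $\Delta'$ with $\dim W\le\sum\dim V_F$. The maps $\varphi_F$ are jointly surjective on a non-empty open set. So the construction is a reduction from a weight of $\Delta$, and every weight of $\Delta$ is reduced in this way.

It remains to find dense orbits for the weights of $\Delta'$ with $\dim W>\sum\dim V_F$. Here all $\varphi_F$ are injective, and generically they embed $V=\bigoplus V_F$ into $W$. Intersect $V$ with the filtration of $W$ induced by the main flag. We get a representation of $\Delta$, with weight zero at the bottom place. On a non-empty open set its weight is constant, and all representations of this weight occur.

A subspace and a filtration of $W$ are split by a common basis. Therefore an isomorphism between two of these restrictions extends to $W$. The preimage of the dense orbit is thus a single open orbit. This completes the proof of Proposition 4.1.

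\section{Proof of Theorem 1.3}

The following construction replaces the barbell.

\begin{proposition}
A reduced prehomogeneous system with a positive weight has no links.
\end{proposition}

\begin{proof}
Assume that there is a link. We construct a non-zero weight with $q\le0$. We may use rational values and clear the denominators at the end.

First we make some choices. In each flag which has linked places, choose one of them. In a flag without linked places, choose two places if the vertex is ordinary, and one place if it is split. At each split vertex, choose two side flags $F_1,F_2$.

Start with mass $1$ at both places of some link, and consider both masses as having just {\it arrived}. Whenever a mass $m$ arrives at a place of a flag $F$, we add masses at the same vertex as follows.

(a) At an ordinary vertex, consider each flag $F'\neq F$. If $F'$ has linked places, put $m$ on the chosen one. Otherwise, put $m/2$ on each of the two chosen places.

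(b) If $F$ is a side flag, put $m$ on the chosen place of the main flag. This place is linked.

(c) If $F$ is a main flag, put $m/2$ on the chosen place of $F_1$ and $m/2$ on that of $F_2$.

\noindent
Whenever one of these rules puts a mass on a linked place $x$, the same mass arrives at $\bar x$. The process follows walks, so it stops by Proposition 3.2. Adding up all masses, we obtain a weight $d\neq0$.

We evaluate (1) vertex by vertex, counting each free place with its vertex. Note that a flag with a linked place has no mass on its free places.

Let $v$ be ordinary with $a_v>0$. At least one flag at $v$ has a linked place, and each flag without linked places contributes $a_v^2/2$. The total contribution of $v$ is at most
$$
 (2-r_v)a_v^2+\tfrac12(r_v-1)a_v^2=\tfrac12(3-r_v)a_v^2\le0 .
$$

Let $v$ be split, and let $m$ be the total mass which has arrived in its main flag. Only rule (c) puts mass on free places at $v$, so these contribute at most $2(m/2)^2$. On the other hand, $d(F_1)$ and $d(F_2)$ are at least $m/2$. Thus
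$$
 \sum_{F\ {\rm side}}d(F)^2-a_v^2\le-2\,d(F_1)\,d(F_2)\le-2(m/2)^2 .
$$
Altogether $q(d)\le0$, a contradiction.
\end{proof}

Now we prove Theorem 1.3. A system has only finitely many supports. So it is sufficient to consider a prehomogeneous system $\Delta$ with a positive weight, and to show that it has only finitely many positive indecomposable weights.

By Proposition 3.2, such a system has finitely many walks. We use lexicographic induction on the number of split vertices and the number of walks. If $\Delta$ is not reduced, apply Proposition 4.1, and then the induction hypothesis to the supports of the systems $\Delta'$.

If $\Delta$ is reduced, it has no links, hence no split vertices. An indecomposable representation is then supported at a single vertex. It is an indecomposable representation of a star-shaped quiver, with all arrows directed towards the center and acting injectively.

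If this star is not a Dynkin quiver, it contains a Euclidean star with the same center. The minimal positive radical vector of the latter increases towards the center. So it defines a non-zero weight with $q=0$, which is impossible. Thus the star is a Dynkin quiver, and Gabriel's theorem completes the proof.

\bigskip
\centerline{\large\bf Part II. The algebras}

\section{The bars}

We use left modules and write $P_i=Ae_i$. Thus $\Hom(P_j,P_i)$ is spanned by the paths from $i$ to $j$. A map $f\colon P\to P'$ between projective modules is considered as a two-term complex, with $g$-vector $[P']-[P]$. It is {\it presilting} provided $\Hom(f,f[1])=0$ in the homotopy category. The {\it $g$-vector fan} consists of the cones spanned by the $g$-vectors of the indecomposable summands of a two-term presilting complex. We need the following results.

(F1) The orbit of $f$ under $\Aut(P)\times\Aut(P')$ is open in $\Hom(P,P')$ if and only if $f$ is presilting \cite{DF}.

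(F2) A two-term presilting complex can be represented with $P,P'$ having no common indecomposable summand. The $g$-vectors of its non-isomorphic indecomposable summands are part of a $\mathbb Z$-basis \cite{AIR}.

(F3) $A$ is brick-finite if and only if it has only finitely many indecomposable two-term presilting complexes \cite{AIR,DIJ}.

Call $A$ {\it $E$-finite} provided $\Hom(P,P')$ has a dense orbit whenever $P,P'$ have no common indecomposable summand. By (F1) and (F2), this means that every lattice point lies in the fan. Factor algebras of an $E$-finite algebra are $E$-finite, since reduction modulo an ideal is surjective on $\Hom(P,P')$.

The next lemma is the general form of the endomorphism given by the bar of a wind wheel.

\begin{lemma}
Let $M$ be a brick over a special multiserial algebra. Let $\alpha b\gamma$ be a path, with arrows $\alpha,\gamma$ and with $b$ of length at least $1$. If $\alpha b$ and $b\gamma$ act non-trivially on $M$, then so does $\alpha b\gamma$.
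\end{lemma}

\begin{proof}
Assume that $\alpha b\gamma M=0$. Choose $m\in M$ with $b\gamma m\neq0$. By condition (1), the submodule generated by $\gamma m$ has as basis the elements $p\gamma m$, with $p$ running through the initial subpaths of $b$. It is the serial string module $M(b)$.

Dually, choose a linear form $\xi$ on $M$ with $\xi\alpha b\ne0$. By condition (1$'$), the form $\xi\alpha$ generates a submodule of the dual of $M$ which is dual to $M(b)$. So $M(b)$ is also a factor module of $M$.

We obtain a non-zero endomorphism of $M$ with image $M(b)$. Since $M$ is a brick, $M\cong M(b)$. But $b\gamma$ annihilates $M(b)$, a contradiction.
\end{proof}

Assume that Theorem 1.1 is false, and let $A=kQ/I$ be a counterexample of smallest dimension. Thus $A$ is $E$-finite and brick-infinite. Factoring out a non-zero path of positive length gives a special multiserial $E$-finite algebra of smaller dimension, and this algebra is brick-finite.

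There are only finitely many non-zero paths in $A$. So there is a brick $M$ on which all non-zero paths of positive length act non-trivially. By Lemma 6.1 and induction on the length, {\it a path is non-zero in $A$ as soon as its subpaths of length two are non-zero.}

We call the maximal non-zero paths of positive length the {\it arms}. Every arrow occurs in exactly one arm, and exactly once. The non-zero paths of positive length are just the subpaths of the arms.

\begin{lemma}
No arm is an oriented cycle. A linear relation between non-zero paths involves only arms. Parallel arms are scalar multiples of each other.
\end{lemma}

\begin{proof}
An arm which is a cycle is annihilated by all arrows on both sides. It is then central and nilpotent, so it annihilates the brick $M$. This is impossible.

Consider a relation $\sum\lambda_pp=0$ between distinct parallel non-zero paths, with all $\lambda_p\neq0$. Assume that one of them is not an arm, say $\beta p\ne0$ for some arrow $\beta$. Choose $p$ shortest with $\beta p\neq0$. The other paths of the relation which are not annihilated by $\beta$ have the form $pc$, with $c$ a cycle. Multiplying by $\beta$, we get $\beta p\,u=0$ for a unit $u$, a contradiction. The case $p\beta\neq0$ is dual.

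For the last assertion, let $i\neq j$ and $X=e_jAe_i$. Call a path from $i$ to $j$ {\it direct} provided it does not pass through $i$ or $j$ in between. The paths which are not direct span the subspace
$$
 X'=\rad(e_jAe_j)\,X+X\,\rad(e_iAe_i).
$$
The automorphisms of $P_i$ and $P_j$ act on $X/X'$ by scalars. Since $X$ has a dense orbit, $\dim X/X'\le1$. By the second assertion, the direct paths which are not arms are linearly independent modulo $X'$.

If all arms from $i$ to $j$ are direct, their span meets $X'$ trivially, so it has dimension at most $1$. Otherwise, let $w$ be an arm from $i$ to $j$ which is not direct. It contains a direct path $p$ as a proper subpath, and $X=kp+X'$. There is no second arm of this kind, since it would contain another direct path. Any arm from $i$ to $j$ lies in $kp+X'$, so it is a multiple of $w$ by the second assertion.
\end{proof}

After rescaling arrows, we may assume that parallel arms are equal in $A$. Then $A$ has a basis consisting of the trivial paths, the proper subpaths of positive length of the arms, and one element for each class of parallel arms.

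\section{The arms}

Give each vertex of $Q$ a sign, and consider maps
$$
 f\colon\bigoplus_{j\ {\rm negative}}P_j\otimes V_j\longrightarrow\bigoplus_{i\ {\rm positive}}P_i\otimes V_i
$$
with vector spaces $V_i,V_j$, which we call the {\it tops}. Such a map has one component $V_j\to V_i$ for each basis path from a positive vertex $i$ to a negative vertex $j$.

A class of at least two parallel arms which start at a positive vertex and end at a negative vertex will be called a {\it bundle}. The component of $f$ at their common path is the {\it corner} of the bundle. Every other component belongs to a unique arm. The product of two paths of positive length is zero unless they are consecutive subpaths of one arm. Thus different arms interact only through the tops and the corners.

\subsection{One arm}
Number the positions on an arm by $0,\dots,n$, and write $V_a$ for the space at position $a$. The same vertex of $Q$ may occur at several positions. Let $H$ be the path algebra of $0\to1\to\cdots\to n$. If the arm belongs to a bundle, we also factor out the path from $0$ to $n$, so that we ignore the corner. The components of $f$ on the arm form a radical map between projective $H$-modules.

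Since $H$ is a Nakayama algebra, this map is a direct sum of maps of three kinds:
$$
 E(a,b)\colon P_b\to P_a,\qquad E(a,\infty)\colon0\to P_a,\qquad E(-\infty,b)\colon P_b\to0 .
$$
Here $a$ is a positive position, $b$ is a negative one, and the first map is given by a non-zero path from $a$ to $b$.

The morphisms between these maps act on the tops as follows. An endomorphism of $E(a,b)$ acts by the same scalar on both tops. For $a'\neq a$, there is a morphism $E(a,b)\to E(a',b)$ which is non-zero on the top at $b$ if and only if $a'<a$. For $b'\ne b$, there is a morphism $E(a,b)\to E(a,b')$ which is non-zero on the top at $a$ if and only if $b'<b$. All other components on tops vanish.

Consequently $V_b$ has a canonical filtration, with factors given by the summands $E(a,b)$ for increasing $a$. Its bottom factor comes from $E(-\infty,b)$. Similarly, $V_a$ has a canonical filtration indexed by increasing $b$, with top factor coming from $E(a,\infty)$. For finite $a,b$, the two factors which come from $E(a,b)$ are canonically isomorphic. We regard these as linked, and the others as free.

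Every choice of such filtrations and links comes from a map over $H$, as one sees by splitting the filtrations. By the description of the morphisms, {\it a family of linear maps on the tops comes from a morphism over $H$ if and only if it respects the filtrations and the links.}

There are only finitely many orbits of maps over $H$, so one of them is open. Let $S$ be the set of indecomposable summands of a map in this orbit; we call such a set {\it generic}. By (F1), every direct sum of copies of members of $S$ again has an open orbit.

\subsection{The corner of a bundle}
Consider a bundle from $i$ to $j$, with common path $w$ and arms indexed by $s$. Let $K^s\subseteq V_j$ be the bottom subspace given by the summands $E(-\infty,n)$ of the arm $s$. Let $L^s\subseteq V_i$ be the subspace given by the summands $E(0,b)$ with $b$ finite. Put
$$
 K=\bigcap_sK^s,\qquad C=V_i\Big/\sum_sL^s .
$$
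We apply automorphisms which are the identity on the tops, and assume that on each arm the map is a direct sum of maps $E(a,b)$. The corner $c\colon V_j\to V_i$ then induces a map $\bar c\colon K\to C$.

Let $f'$ be a second map in this form. Let $u,v$ be maps between the targets and between the sources of $f,f'$, respectively, such that $uf=f'v$ holds in all components except the one at $w$. At $w$ the equation reads
\begin{equation}
 u_i\,c+\sum_{s,a}u^s_{0a}f^s_{an}=c'\,v_j+\sum_{s,b}f'^s_{0b}\,v^s_{bn},
\end{equation}
where $a,b$ run through the inner positions of the arm $s$. The maps $f^s_{an}$ vanish on $K^s$, and the maps $f'^s_{0b}$ have their image in $L'^s$. So (2) implies that $u_i,v_j$ are compatible with $\bar c,\bar c'$. In particular, $\bar c$ does not depend on our choices.

\begin{lemma}
If $u_i,v_j$ are compatible with $\bar c,\bar c'$, then we can achieve {\rm(2)} without changing $u,v$ on the tops and without affecting the other equations.
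\end{lemma}

\begin{proof}
The difference of the two sides of (2) induces the zero map $K\to C'$. It is therefore a sum of maps which vanish on some $K^s$ and of maps with image in some $L'^s$.

We may change $u^s_{0a}$ arbitrarily on the tops of the summands $E(a,n)$ of $f^s$. This affects $uf$ only at $w$, where it adds an arbitrary map vanishing on $K^s$. Dually, we may change $v^s_{bn}$ by maps into the tops of the summands $E(0,b)$ of $f'^s$. This affects $f'v$ only at $w$, where it adds an arbitrary map with image in $L'^s$.
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}

We keep the minimal counterexample $A$. We are going to show that it has only finitely many indecomposable two-term presilting complexes, in contradiction to (F3). By (F1) and (F2), we may fix the signs and consider indecomposable maps $f$ with a dense orbit. Such a map is determined by the dimensions of its tops.

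\medskip
{\it First, assume that $K=0$ or $C=0$ for some bundle.} Let $w$ be its path, and let $\bar f$ be the reduction of $f$ to $A/(w)$. It has a dense orbit. By Lemma 7.1, every endomorphism of $\bar f$ agrees on the tops with an endomorphism of $f$. Thus $\bar f$ is indecomposable. Since $A/(w)$ is brick-finite, there are only finitely many such $f$.

\medskip
{\it Now assume that $K\ne0$ and $C\ne0$ for all bundles.} We may change the components of one arm by elements of $\GL(V_i)$ and $\GL(V_j)$, independently of the other arms. Since the orbit of $f$ is dense, the subspaces $K^s$ are in general position, and so are the subspaces $L^s$. As $K$ and $C$ are non-zero, we obtain
\begin{equation}
 V_j/K\cong\bigoplus_sV_j/K^s,\qquad\sum_sL^s=\bigoplus_sL^s .
\end{equation}
Also, $\bar c$ is injective or surjective, and the summands on each arm form a generic set $S$. For an arm in a bundle, $S$ contains $E(-\infty,n)$ and $E(0,\infty)$.

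We attach to these data a flag system $\Delta$. Each vertex of $Q$ becomes an ordinary vertex. It gets a flag with one free place, just to make sure that it has a flag. Each position on an arm gives a flag as in 7.1, where we keep only the places belonging to $S$. The end positions of the arms in a bundle are treated differently, as follows.

(a) At $j$ we use the single filtration $\ker\bar c\subseteq K\subseteq V_j$. Its top factor is linked to the only place of the main flag of a new split vertex. The decomposition at this vertex is the first one in (3). Its side flags are the filtrations of the spaces $V_j/K^s$ given by the arms.

(b) At $i$ we use the single filtration $\sum L^s\subseteq\widetilde L\subseteq V_i$, where $\widetilde L$ is the preimage of $\operatorname{im}\bar c$. Its bottom factor is linked in the same way to a new split vertex. This vertex carries the second decomposition in (3) and the filtrations of the $L^s$.

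(c) The two middle factors are linked by $\bar c$. The kernel and the cokernel of $\bar c$ give free places, and we omit one of them which is zero.

\noindent
Only finitely many systems $\Delta$ arise in this way.

\medskip
Claim: {\it $\Delta$ is prehomogeneous, and the maps $f$ belonging to $\Delta$ give indecomposable weights.}

Let $d$ be any weight of $\Delta$. It prescribes the dimensions of the tops and, on each arm, multiplicities supported on $S$. For an arm $s$ in a bundle, the multiplicity of $E(-\infty,n)$ is $\dim V_j$ minus the weight of the side flag $s$; that of $E(0,\infty)$ is obtained in the same way at $i$.

Let $\mathcal U$ be the set of maps with these multiplicities which satisfy (3) and for which all $\bar c$ have maximal rank. It is open, since the sets $S$ are generic and the other conditions are maximal rank conditions. It is non-empty, since the weight equations make (3) possible.

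We have described a functor from $\mathcal U$ to the representations of weight $d$. Every representation occurs: we split the filtrations to get the components on the arms, and we lift the maps $\bar c$ to corners.

The functor is full. Namely, a morphism of representations lifts on each arm separately by 7.1, and the corners are then corrected by Lemma 7.1. Parallel arms which do not form a bundle cause no difficulty: their common path does not index a component of $f$, and as a map between projective modules it has zero product with $f$. Finally, a morphism which is sent to zero vanishes on the tops, so it lies in the radical.

Thus the functor is a reduction. Since $A$ is $E$-finite, $X(d)$ has a dense orbit, and its representations are indecomposable if and only if the corresponding maps are. This proves the claim.

\medskip
By Theorem 1.3, each $\Delta$ has only finitely many indecomposable weights. These determine the dimensions of the tops of $f$. So there are only finitely many $f$ in the second case as well. This contradicts (F3), and Theorem 1.1 is proved.

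\medskip
We turn to Theorem 1.2. The implication from (i) to (ii) is Theorem 1.1. The implication from (ii) to (iii) is the following theorem of Mousavand and Paquette \cite{MP3}, valid for any finite dimensional algebra over an algebraically closed field: {\it if there is a rational ray outside the $g$-vector fan, then for some weight $\theta$ and some integer $d$ there are infinitely many $\theta$-stable bricks of dimension $d$.} This is the only place where \cite{MP3} is used.

The $\theta$-stable modules are the simple objects of the abelian category of $\theta$-semistable modules, so they are pairwise Hom-orthogonal bricks. Thus (iii) implies (iv) and (v). Each of these implies (i).

\section{Examples}

{\bf Example 1.} Take the quiver with a loop $\alpha$ at the vertex $1$, a loop $\gamma$ at the vertex $2$, and an arrow $\beta\colon2\to1$, with $\alpha^2=\gamma^2=0$. This is the smallest barbell algebra of \cite{R}. Its only arm is $\alpha\beta\gamma$.

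Let $2$ be positive and $1$ negative. For tops of equal dimension, the generic set is $\{E(1,2),E(0,3)\}$. After deleting superfluous flags, the system has two vertices, each with two flags of one place, and its two links form a closed walk. Thus the algebra is not $E$-finite.

If we add the relation $\alpha\beta\gamma=0$, we get a wind wheel. It is still representation-infinite, but by Lemma 6.1 each brick is annihilated by $\alpha\beta$ or by $\beta\gamma$.

\medskip
{\bf Example 2.} Take two ordinary vertices. Each has two flags with two free places and a third flag with one place, and the two single places are linked. This is a bar with a fork at both ends. The proof of Proposition 5.1 gives weight $2$ on the link and $1$ on the free places, and $2q=-4-4+8=0$.

The two forks may also coincide. Take one vertex with two flags of two free places, and a third flag whose two places are linked to each other. With weight $1$ at all places, we get $2q=-4+4=0$. Neither system has a closed walk, so both of the arguments in sections 3 and 5 are needed.

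\begin{thebibliography}{MP3}

\bibitem[Ad]{Ad} T. Adachi, Characterizing $\tau$-tilting finite algebras with radical square zero. Proc. Amer. Math. Soc. 144 (2016).

\bibitem[AA]{AA} T. Adachi, T. Aoki, The number of two-term tilting complexes over symmetric algebras with radical cube zero. Ann. Comb. 27 (2023).

\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, $\tau$-tilting theory. Compos. Math. 150 (2014).

\bibitem[Ao]{Ao} T. Aoki, Classifying torsion classes for algebras with radical square zero via sign decomposition. J. Algebra 610 (2022).

\bibitem[As]{As} S. Asai, Bicompact torsion classes and conjectures on brick infinite algebras. arXiv:2604.04505.

\bibitem[B]{B} V. M. Bondarenko, Representations of bundles of semichained sets and their applications. St. Petersburg Math. J. 3 (1992).

\bibitem[D]{D} L. Demonet, Combinatorics of mutations in representation theory. Habilitation thesis, Caen (2017).

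\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, $\tau$-tilting finite algebras, bricks, and $g$-vectors. Int. Math. Res. Not. (2019).

\bibitem[DF]{DF} H. Derksen, J. Fei, General presentations of algebras. Adv. Math. 278 (2015).

\bibitem[E]{E} H. Enomoto, Monobrick, a uniform approach to torsion-free classes and wide subcategories. Adv. Math. 393 (2021).

\bibitem[GS]{GS} E. L. Green, S. Schroll, Multiserial and special multiserial algebras and their representations. arXiv:1509.00215.

\bibitem[M]{M} K. Mousavand, $\tau$-tilting finiteness of biserial algebras. Algebr. Represent. Theory 26 (2023).

\bibitem[MP1]{MP1} K. Mousavand, C. Paquette, Biserial algebras and generic bricks. Preprint (2022).

\bibitem[MP2]{MP2} K. Mousavand, C. Paquette, Hom-orthogonal modules and brick-Brauer--Thrall conjectures. arXiv:2407.20877.

\bibitem[MP3]{MP3} K. Mousavand, C. Paquette, A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras. arXiv:2609.31417.

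\bibitem[Ra]{Ra} G. Rauzy, \'Echanges d'intervalles et transformations induites. Acta Arith. 34 (1979).

\bibitem[R]{R} C. M. Ringel, The minimal representation-infinite algebras which are special biserial. In: Representations of Algebras and Related Topics, EMS (2011).

\bibitem[Sch]{Sch} K. Schlegel, Infinite $\tau$-tilting theory. arXiv:2606.23297.

\bibitem[S]{S} S. Schroll, On the representation dimension and finitistic dimension of special multiserial algebras. arXiv:1704.00612.

\bibitem[STV]{STV} S. Schroll, H. Treffinger, Y. Valdivieso, On band modules and $\tau$-tilting finiteness. arXiv:1911.09021.

\bibitem[W]{W} Q. Wang, On bricks of one-point extension algebras. arXiv:2608.00395.

\end{thebibliography}

\end{document}
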